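\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Effective Hamiltonian and temperature shift of the strategic diffusive dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the diffusive strategic dynamics a single biased walker flips the Ising spins it visits, and detailed balance fails. Simulations have shown that its steady state orders at a higher temperature than the equilibrium model, and a diluted $p$-spin model with $p=2.15$ has been proposed to describe it. We prove the shift and compute its size on expanders of large mean degree $d$. These include random regular graphs of fixed degree, Erd\H{o}s--R\'enyi graphs of at least logarithmic degree, and Erd\H{o}s--R\'enyi graphs of fixed mean degree with an exponentially small fraction of vertices removed.

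Every steady state is within relative entropy $O(d^{-5/2})$ per spin of the \emph{pair} Ising model at inverse temperature $\beta(1+1/d)$, on both sides of the transition and across it. The onset of order moves from $T=\langle k^2\rangle/\langle k\rangle-1$ to $T=\langle k^2\rangle/\langle k\rangle$, where $k$ is the degree, up to $O(d^{-1/4})$. At large connectivity this also rules out the $p$-spin description.
\end{abstract}

\maketitle

\section{Introduction}

Statistical mechanics describes a population of interacting agents by a cost function and its Boltzmann distribution. This is justified when the agents revise their choices by a rule obeying detailed balance. A rule meant to imitate the way opinions travel has no reason to obey it. One must then ask whether its steady state is still the equilibrium of some effective Hamiltonian, and of which one.

A test case is the diffusive dynamics of Buonsante, Burioni, Cassi and Vezzani \cite{BBCV}, in which spins are flipped by a walker that prefers the sites most likely to flip. It was extended to higher spins in \cite{ABCV} and turned into a social strategy on random graphs in \cite{ABC}. In all these works the simulated critical temperature exceeds the equilibrium one. Agliari, Barra, Burioni, Camboni and Contucci \cite{source} called this the \emph{shift property}. They proposed that on the Erd\H{o}s--R\'enyi graph the steady state is the equilibrium of a diluted $p$-spin ferromagnet, with a fitted exponent $p=2.15$. The equilibrium pair model on such graphs is rigorously solved \cite{DM}, but we know of no derivation of the existence or the size of the shift.

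In this paper we derive both, for large connectivity $d$ and uniformly in the number of agents. The effective interaction turns out to be pairwise, with the coupling multiplied by $1+1/d$. The critical temperature rises by one unit of the coupling.

The closest rigorous tools concern dynamics in which sites are updated at random. Stein's method compares the stationary laws of two Glauber dynamics by means of contraction estimates for one of them \cite{BN,RR}, and the uniqueness regime of a lattice ferromagnet is known to be stable under irreversible perturbations \cite{CDR}. Here the spins alone are not a Markov chain, and the effect to be measured is small and sits at the critical point. We first show that the chain nearly satisfies a skew form of detailed balance, of the kind used for lifted Markov chains \cite{TCV}. We then control the level sets of its stationary density. This second step adapts De Giorgi's truncation method \cite{DG}, Widman's hole-filling trick \cite{Widman}, and Faber--Krahn inequalities for Markov chains \cite{GMT}. The static input is the log-Sobolev inequality of Bauerschmidt and Bodineau \cite{BB}.

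Section \ref{sec:dyn} defines the dynamics and states the results. Section \ref{sec:stat} studies the statics of the effective model, and Section \ref{sec:steady} compares it with the steady state. Section \ref{sec:concl} draws conclusions and lists what remains open. The longer computations are collected in the Appendix.

\section{Diffusive strategic dynamics}\label{sec:dyn}

\subsection{The rule and the graphs}

Let $G$ be a simple graph on $V=\{1,\dots,N\}$, with adjacency matrix $A$, degrees $d_i$ and mean degree $d$. Put
\[
v=\frac1{Nd}\sum_i(d_i-d)^2,\qquad T_*=\frac{\sum_i d_i^2}{\sum_i d_i}=d+v .
\]
For $\sigma\in\Omega=\{-1,1\}^V$ let $m=N^{-1}\sum_i\sigma_i$ and $h_i=\sum_jA_{ij}\sigma_j$, and let $\sigma^i$ be $\sigma$ with spin $i$ reversed. The equilibrium state at temperature $T=1/\beta$ is
\[
\pi_\beta(\sigma)\propto\exp\Big(\beta\sum_{i<j}A_{ij}\sigma_i\sigma_j\Big).
\]
Define
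\begin{equation}\label{rule}
g_i(\sigma)=\frac1{1+e^{2\beta\sigma_ih_i}},\qquad S_i(\sigma)=\sum_jA_{ij}g_j(\sigma),\qquad Q_\sigma(i,j)=\frac{A_{ij}g_j(\sigma)}{S_i(\sigma)} .
\end{equation}
The \emph{diffusive strategic dynamics} is the Markov chain on $\Omega\times V$ that moves from $(\sigma,i)$ to $(\sigma^j,j)$ with probability $Q_\sigma(i,j)$. This is the rule $\mathcal P^{\mathcal S}$ of \cite{ABC,source}, in which all neighbors are eligible. We write $\nu$ for any stationary law of the chain, and also for its marginal on $\Omega$.

\begin{definition}
The graph is \emph{$K$-admissible} if $N\ge d^8$ and
\[
\frac dK\le d_i\le Kd\ \text{ for all } i,\qquad \Big\|A-\frac dN\one\one^{\mathsf T}\Big\|_{\rm op}\le K\sqrt d,\qquad \frac1N\sum_i(d_i-d)^8\le K^8d^4 .
\]
\end{definition}

\begin{proposition}\label{prop:graphs}
There are absolute constants $K,C_0,c_0>0$ such that each of the following graphs is $K$-admissible with probability tending to one as $n\to\infty$.
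\begin{itemize}
\item[(a)] The uniform $d$-regular graph on $n$ vertices, with $d\ge3$ fixed. Here $T_*=d$.
\item[(b)] The Erd\H{o}s--R\'enyi graph $G(n,\alpha/n)$, with $C_0\log n\le\alpha\le n^{1/9}$.
\item[(c)] For fixed $\alpha\ge C_0$, the graph obtained from $G(n,\alpha/n)$ by deleting the vertices of degree above $2\alpha$ and then, repeatedly, those of degree below $\alpha/2$. At most $e^{-c_0\alpha}n$ vertices are deleted.
\end{itemize}
In (b) and (c) we also have $d=\alpha+O(1/\alpha)$ and $T_*=\alpha+1+O(1/\alpha)$.
\end{proposition}

From now on we fix $K,B\ge2$ and assume that $G$ is $K$-admissible, with $d\ge d_0(K,B)$ sufficiently large. The positive constants $c,C$, and those in $O(\cdot)$ and $\asymp$, depend only on $K$ and $B$. In particular, $d$ may stay fixed as $N\to\infty$.

\subsection{Steady-state behavior}

Write $b=\beta d$, $\beta'=(1+1/d)\beta$ and $b'=\beta'd$. Let $D(\nu\|\pi)=\sum_\sigma\nu(\sigma)\log[\nu(\sigma)/\pi(\sigma)]$ be the relative entropy.

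\begin{theorem}[Effective Hamiltonian]\label{thm:main}
Let $b\in[1/B,B]$. For every stationary law $\nu$ and every $\cA\subset\Omega$,
\begin{equation}\label{dom}
\nu(\cA)\le e^{CNd^{-5/2}}\,\pi_{\beta'}(\cA)^{1/4}.
\end{equation}
Moreover $D(\nu\|\pi_{\beta'})\le CNd^{-5/2}$.
\end{theorem}

To describe the magnetization, set
\begin{equation}\label{a0}
a_0(z)=t+\frac{b^2}{d}\,t(1-t^2)\big[v(1-2t^2)-(1-t^2)\big],\qquad t=\tanh z .
\end{equation}
Let $q(b)$ be the square of the largest solution $y\in[0,1]$ of $y=a_0(by)$. We will see that $q$ is continuous in $b$.

\begin{theorem}[Size of the shift]\label{thm:shift}
Let $b\in[1/B,B]$.
\begin{itemize}
\item[(i)] Each of the following estimates holds with probability at least $1-\exp(-Nd^{-5/2})$:
\[
m^2=q(b')+O(d^{-5/4})\ \text{ under }\nu,\qquad m^2=q(b)+O(d^{-5/4})\ \text{ under }\pi_\beta .
\]
\item[(ii)] If $T=T_*-x$ with $|x|\le B$, these estimates read
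\[
d\,m^2=3x_++O(d^{-1/4})\ \text{ under }\nu,\qquad d\,m^2=3(x-1)_++O(d^{-1/4})\ \text{ under }\pi_\beta .
\]
\item[(iii)] If $T\le T_*-1/2$, then $D(\nu\|\pi_\beta)\ge cNd^{-2}$.
\end{itemize}
\end{theorem}

By (iii), Theorem \ref{thm:main} is false with $\beta$ in place of $\beta'$. We also obtain the shift property in the strict sense: there is an interval of temperatures in which the equilibrium is disordered and the steady state is ordered.

\begin{corollary}[Shift property]\label{cor}
Take a graph from Proposition \ref{prop:graphs}. Put $T_0=d-1$ in case (a) and $T_0=\alpha$ in cases (b) and (c). If $T_0$ is large enough and
\[
T_0\le T\le T_0+1-CT_0^{-1/4},
\]
then, with probability tending to one over the graph,
\[
\pi_\beta(m^2)\le N^{-1/2}\qquad\text{and}\qquad \nu\big(m^2\ge T_0^{-5/4}\big)\ge1-\exp(-Nd^{-5/2}).
\]
\end{corollary}

\begin{remark}[The $p$-spin description]
Consider the mean-field $p$-spin equation $y=\tanh(\gamma y^{p-1})$, with real $p>2$. A positive solution is stable only if $(p-1)(1-y^2)\operatorname{artanh}(y)/y\le1$, which forces $y^2\ge(p-2)/(p-1)$. By Theorem \ref{thm:shift}, the stationary $m^2$ grows from zero with no gap larger than $O(d^{-5/4})$. A $p$-spin equation can therefore reproduce it to this accuracy only if $p-2=O(d^{-5/4})$.

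This excludes every fixed $p>2$ at large $d$. It also excludes an exponent fitted to the shift through the scaling $T_c\propto d^{p-1}$ used in \cite{source}, since $d^{p-2}=1+1/d$ gives $p-2\sim1/(d\log d)$.
\end{remark}

\begin{remark}
In social terms, $b'=\beta(d+1)$ says that strategic agents behave as if each of them had one more acquaintance.
\end{remark}

\section{Statics of the effective pair interaction}\label{sec:stat}

This section concerns only the equilibrium model, with $b=\beta d\in[1/B,2B]$. It will be applied both at $b$ and at $b'$.

\subsection{The equation of state}

Write $a_0(by)=y\,U(y^2,b)$. The function $U(w,b)$ is smooth, and differs from $\tanh(b\sqrt w)/\sqrt w$ by $O(1/d)$ in $C^1([0,1]\times[1/B,2B])$. Hence $-\partial_wU\asymp1$, $\partial_bU\asymp1$ and $U(1,b)<1$. Since $U(0,b)=b+b^3(v-1)/d$, there is a threshold
\begin{equation}\label{bc}
b_c=1-\frac{v-1}d+O(d^{-2})
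\end{equation}
such that $q(b)=0$ for $b\le b_c$, while $U(q(b),b)=1$ and $q'(b)\asymp1$ for $b>b_c$. If $b-b_c=O(1/d)$, then $\partial_wU=-1/3+O(1/d)$ and $\partial_bU=1+O(1/d)$ in the relevant range, so
\begin{equation}\label{qnear}
q(b)=3(b-b_c)_++O(d^{-2}).
\end{equation}

Put $q=q(b)$, $m_*=\sqrt q$ and $R_0(y)=y-a_0(by)=y\,[1-U(y^2,b)]$. On $(0,1]$ the function $R_0$ has the sign of $y-m_*$, and
\begin{equation}\label{R0}
|R_0(y)|\ge c\,y|y^2-q|,\qquad\text{with }\ |R_0(y)|\asymp y|y^2-q|\ \text{ if }q>0 .
\end{equation}
Our two error scales are
\[
\eps=d^{-15/8}+d^{-3/2}m_*,\qquad \eta=d^{-5/2}.
\]
Since $N\ge d^8$, for large $d$ we have $N^{-1}\log N\le N^{-1/2}\ll\eps^2\ll\eta$. Young's inequality gives, for every $\theta>0$,
\begin{equation}\label{young}
\eps x\le\theta x^2(x^2+q)+C_\theta\,\eta\qquad(x\ge0).
\end{equation}
For $x=|y-m_*|$ with $y\ge0$, note that $x^2(x^2+q)\le2(y^2-q)^2$. We shall also use
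\begin{equation}\label{absorb}
d^{-3/2}y\le2\eps+Cd^{-1/2}|R_0(y)|\qquad(0\le y\le1).
\end{equation}
This is clear if $y\le\max(2m_*,d^{-1/2})$. Otherwise $|R_0(y)|\ge cy^3\ge cy/d$.

\subsection{Removing the mean-field mode}

Let $J_{ij}=\beta(A_{ij}-d/N)$ for $i\ne j$, and $J_{ii}=0$. Then $\|J\|_{\rm op}\le Cd^{-1/2}$ and $\pi_\beta\propto\exp(\frac12\sigma\cdot J\sigma+\frac12Nbm^2)$. For $z\in\mathbb R$ define
\[
\mu_z(\sigma)=\frac{1}{Z(z)}\exp\Big(\frac12\sigma\cdot J\sigma+Nzm\Big),\qquad a(z)=\mu_z(m).
\]
For a probability measure $\mu$ on $\Omega$ write
\[
\cD_\mu(F)=\frac1N\sum_i\mu\big((F(\sigma^i)-F(\sigma))^2\big),\qquad \Ent_\mu(F^2)=\mu\Big(F^2\log\frac{F^2}{\mu(F^2)}\Big).
\]
We use Theorem 1 of \cite{BB}, together with Remark (ii) of its Section 2, which allows external fields. It implies that if the spectrum of $J$ lies in an interval of length $1/2$, then for all $z$ and $F$
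\begin{equation}\label{lsi}
\Ent_{\mu_z}(F^2)\le CN\,\cD_{\mu_z}(F).
\end{equation}
The resulting Poincar\'e inequality gives $0\le a'(z)=N\operatorname{Var}_{\mu_z}(m)\le C$ for all $z$. As $(\log Z)'=Na$, it follows that $\mu_z(e^{N\theta(m-a(z))})\le e^{CN\theta^2}$ for all real $\theta$. Hence
\begin{equation}\label{subg}
\mu_z\big(e^{cN(m-a(z))^2}\big)\le2 .
\end{equation}
The next lemma is the second-order Plefka expansion \cite{Plefka}, with a remainder that improves at small fields.

\begin{lemma}\label{lem:plefka}
For all $z$, $\ |a(z)-a_0(z)|\le C(d^{-3/2}|z|+d^{-2})$.
\end{lemma}

For $0\le s\le1/d$ we introduce the tilted state and its drift,
\[
\pi^s(\sigma)\propto\pi_\beta(\sigma)\cosh(sNm),\qquad R(y)=y-a(by+s).
\]
By Lemma \ref{lem:plefka} and (\ref{absorb}),
\[
\big|R(y)-R_0(y)+a_0(by+s)-a_0(by)\big|\le\tfrac12|R_0(y)|+C\eps\qquad(0\le y\le 1),
\]
with $C$ independent of $s$. Also $a_0'\asymp1$ on $[0,2B+1]$, and $R_0\le0$ on $[0,m_*]$. We can therefore fix $C_1=C_1(K,B)$ so that
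\begin{equation}\label{kink}
R(y)\le-\eps\quad\text{on }[0,m_*],\qquad\text{when }s=C_1\eps .
\end{equation}
Only the values $s=0$ and $s=C_1\eps$ will be used. For both,
\begin{equation}\label{RR0}
|R(y)-R_0(y)|\le\tfrac12|R_0(y)|+C\eps\qquad(0\le y\le1).
\end{equation}
The purpose of the tilt is (\ref{kink}): it removes the zero of the drift at the unstable point $m=0$.

\subsection{Properties of the free energy}

We decouple the mean-field mode by a Hubbard--Stratonovich field, as is done for outlying eigenvalues in \cite{KLR}. Given $\sigma\sim\pi^s$, choose a sign with probabilities proportional to $e^{\pm sNm}$. Then let $z$ be Gaussian with mean $bm\pm s$ and variance $b/N$. Expanding the square shows that the law of $\sigma$ given $z$ is $\mu_z$, and that $z$ has the even density
\begin{equation}\label{lambda}
\lambda(z)\propto Z(z)\Big(e^{-N(z-s)^2/2b}+e^{-N(z+s)^2/2b}\Big).
\end{equation}
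Define the free energy $I(y)=-N^{-1}\log\lambda(by+s)$ for $y\in[0,1]$. For $L\ge1$, split the set where the drift is small into a part near the unstable point and a part near the minimum:
\[
\cN_1=\{y\in[0,m_*/2):|R(y)|\le L\eps\},\qquad \cN_2=\{y\in[m_*/2,1]:|R(y)|\le L\eps\}.
\]

\begin{proposition}\label{prop:free}
Let $s\in\{0,C_1\eps\}$.
\begin{itemize}
\item[(a)] $\pi^s(|m|=y)\le Ce^{-NI(y)}$.
\item[(b)] $I(y)\ge c(y^2-q)^2-C\eta$.
\item[(c)] There is $C_L=C_L(K,B,L)$ such that $|I-I(0)|\le C_L\eta$ on $\cN_1$ and $I\le C_L\eta$ on $\cN_2$.
\item[(d)] Let $r\ge0$ and $W_r(y)=R(y)^2+\min\{1,(r-I(y))_+\}$. If $F$ vanishes outside a set of $\pi^s$-measure at most $e^{-Nr}$, then
\[
\pi^s\big(W_r(|m|)F^2\big)\le C\,\cD_{\pi^s}(F)+CN^{-1/2}\pi^s(F^2).
\]
\end{itemize}
\end{proposition}

Part (d) says that a function has a large gradient if it lives where the drift is strong, or on a set much smaller than its free energy would suggest.

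\section{From the statics to the steady state}\label{sec:steady}

Now let $b\in[1/B,B]$ be the parameter of the dynamics (\ref{rule}). All the objects of Section \ref{sec:stat} are taken at the \emph{shifted} parameter $b'$, with $s=C_1\eps$.

\subsection{Approximate balance}

On $\Omega\times V$ consider the probability measure
\[
\rho(\sigma,i)\propto\pi^s(\sigma)\,g_i(\sigma)S_i(\sigma).
\]
Since $\beta|h_i|\le BK$, we have $g_i\asymp1$ and $S_i\asymp d$. Thus $\rho(\sigma,i)\asymp\pi^s(\sigma)/N$. Let $\langle\cdot\rangle$ and $\|\cdot\|$ be the mean and the $L^2$ norm under $\rho$. For a function $u$ on $\Omega\times V$, let $\bar u(\sigma)$ be its conditional mean given $\sigma$.

One step of the chain is a move $Q=Q_\sigma$ of the walker at frozen spins, followed by the involution $\Phi(\sigma,i)=(\sigma^i,i)$. The first is self-adjoint in $L^2(\rho)$. The second preserves $\rho$ up to the \emph{defect}
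\[
\delta=\log\frac{\rho\circ\Phi}{\rho},\qquad \delta\circ\Phi=-\delta .
\]
Let $f=\nu/\rho$. The stationarity equation $\nu(\sigma,i)=\sum_j\nu(\sigma^i,j)Q_{\sigma^i}(j,i)$ then becomes
\begin{equation}\label{master}
f=e^{\delta}\,(Qf)\circ\Phi .
\end{equation}

\begin{lemma}\label{lem:defect}
For every function $u$, $\ \|Qu-\bar u\|\le\frac12\|u-\bar u\|$. Moreover $|\delta|\le C/d$ everywhere, and for every $\sigma$
\begin{equation}\label{defect}
\frac1N\sum_i\delta(\sigma,i)^2\le C\Big(\eps^2+\frac{R(|m|)^2}{d}\Big).
\end{equation}
\end{lemma}

The shift originates in this lemma. Flipping spin $i$ changes the flip probabilities of its neighbors, and so multiplies $S_i$ by about $\exp(2\beta\sigma_ih_i/d)$. Replacing $\beta$ by $\beta'$ in $\rho$ cancels this factor.

\subsection{Level sets of the stationary density}

Let $\Psi(x)=\min\{1,(x-1)_+\}$. Given $\Lambda_0>0$, define for $n\in\mathbb Z$
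\[
\Lambda_n=2^n\Lambda_0,\qquad u_n=\Psi(f/\Lambda_n),\qquad \rho_n=\rho(f\ge\Lambda_n),\qquad \cE_n=\|u_n-\bar u_n\|^2+\|\bar u_n\circ\Phi-\bar u_n\|^2 .
\]
Note that $\cD_{\pi^s}(\bar u_n)\le C\cE_n$.

\begin{lemma}\label{lem:level}
For every $\Lambda_0$ and $n$, $\ \cE_n\le C\,\langle\delta^2\,;\,\Lambda_{n-1}\le f\le\Lambda_{n+2}\rangle$.
\end{lemma}

The right side involves only the levels adjacent to $n$. This locality is what lets the next argument cross the unstable point.

\begin{proposition}\label{prop:L2}
$\langle f^2\rangle\le e^{C\eta N}$.
\end{proposition}

\begin{proof}
In Steps 1--3 the constants $C$ do not depend on $\Lambda_0$, nor on the parameters $L$ and $\kappa$, which are fixed at the end of Step 3.

\emph{Step 1: upper bound on the energies.} The function $w=u_{n-2}-u_{n+2}$ takes values in $[0,1]$. It equals $1$ when $\Lambda_{n-1}\le f\le\Lambda_{n+2}$, and vanishes unless $\Lambda_{n-2}<f<\Lambda_{n+3}$. By Lemmas \ref{lem:level} and \ref{lem:defect},
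\[
\cE_n\le C\langle\delta^2w^2\rangle\le C\,\pi^s\big((\eps^2+R^2/d)\,\bar w^2\big)+Cd^{-2}\|w-\bar w\|^2 .
\]
Bound $\pi^s(R^2\bar w^2)$ by Proposition \ref{prop:free}(d) with $r=0$, and use $\pi^s(\bar w^2)\le C(\rho_{n-2}-\rho_{n+3})$. This gives
\begin{equation}\label{rec}
\cE_n\le C\eps^2(\rho_{n-2}-\rho_{n+3})+\frac Cd(\cE_{n-2}+\cE_{n+2}).
\end{equation}
Take weights with $\omega_n=1$ for $n\le0$ and $\omega_{n+1}=(1+\kappa_n)\omega_n$ for $n\ge0$, where $0\le\kappa_n\le3$. Since $f$ takes finitely many values, Lemma \ref{lem:level} shows that only finitely many $\cE_n$ are nonzero. Multiply (\ref{rec}) by $\omega_n$, sum over $n$, and absorb the last term. A summation by parts then yields
\begin{equation}\label{upper}
\sum_n\omega_n\cE_n\le C\eps^2\sum_n\omega_n(\rho_n-\rho_{n+1})\le C\eps^2(1+\mathcal Y),\qquad \mathcal Y:=\sum_{n\ge0}\kappa_n\omega_n\rho_{n+1}<\infty .
\end{equation}

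\emph{Step 2: lower bound on the energies.} Put $\eta'=(C_L+1)\eta$ and $\Lambda_0=e^{N\eta'}$, and write $\rho_n=e^{-Nr_n}$. Since $\langle f\rangle=1$, Markov's inequality gives $r_n\ge\eta'$ for $n\ge0$. For such $n$, and $d$ large in terms of $L$, Proposition \ref{prop:free}(c) and (\ref{kink}) show that:
\begin{itemize}
\item outside $\cN_1\cup\cN_2$, $\ W_{r_n}\ge L^2\eps^2$;
\item on $\cN_2$, $\ W_{r_n}\ge\eta\ge L^2\eps^2$;
\item on $\cN_1$, $\ W_{r_n}\ge\eps^2$, and $W_{r_n}\ge\eta\ge L^2\eps^2$ if $r_n\ge I(0)+\eta'$.
\end{itemize}
The function $\bar u_n$ vanishes unless $f(\sigma,i)>\Lambda_n$ for some $i$, and this event has $\pi^s$-measure at most $CN\rho_n$. Apply Proposition \ref{prop:free}(d) with $r=r_n-N^{-1}\log(CN)$. All the errors are $O(N^{-1/2})\,\pi^s(\bar u_n^2)$, and they can be absorbed because $W_{r_n}\ge\eps^2$ everywhere. Hence $\pi^s(W_{r_n}\bar u_n^2)\le C\cE_n$. Also $\rho_{n+1}\le\|u_n\|^2\le C\pi^s(\bar u_n^2)+\cE_n$, and $\bar u_n\le1$. We obtain the two bounds
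\begin{align}
\rho_{n+1}&\le C\eps^{-2}\cE_n,\label{low1}\\
\rho_{n+1}&\le C(L\eps)^{-2}\cE_n+C\,\pi^s(|m|\in\cN_1)\,1_{\{r_n<I(0)+\eta'\}}.\label{low2}
\end{align}

\emph{Step 3: choice of the weights.} Let $\kappa\in(0,1)$. We define the weights recursively. Call $n\ge0$ \emph{slow} if
\[
r_n<I(0)+\eta'\qquad\text{and}\qquad \omega_n>e^{N(I(0)-\eta')},
\]
and \emph{fast} otherwise. Set $\kappa_n=\kappa$ for slow $n$ and $\kappa_n=3$ for fast $n$. In $\mathcal Y$, use (\ref{low1}) for the slow levels and (\ref{low2}) for the fast ones.

A fast level with $r_n<I(0)+\eta'$ has $\omega_n\le e^{N(I(0)-\eta')}$ and $\omega_{n+1}=4\omega_n$. The weights of these levels therefore sum to at most $2e^{N(I(0)-\eta')}$. By Proposition \ref{prop:free}(a) and (c),
\[
\pi^s(|m|\in\cN_1)\le CNe^{-N(I(0)-C_L\eta)} .
\]
So the last term of (\ref{low2}) contributes at most $CNe^{-N\eta}\le1$ to $\mathcal Y$. Together with (\ref{upper}),
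\[
\mathcal Y\le C(\kappa+L^{-2})(1+\mathcal Y)+1 .
\]
Fix $\kappa$ and $L$, depending only on $K$ and $B$, so that $C(\kappa+L^{-2})\le1/2$. Then $\mathcal Y\le3$, and hence
\begin{equation}\label{sum}
\sum_{n\ge0}\omega_n\rho_n\le1+4\mathcal Y/\kappa\le C .
\end{equation}

\emph{Step 4: few levels are slow.} By (\ref{sum}), a slow level satisfies
\[
e^{N(I(0)-\eta')}<\omega_n\le C/\rho_n\le Ce^{N(I(0)+\eta')} .
\]
The weights increase, and grow by the factor $1+\kappa$ at each slow level. There are thus at most $C\eta N$ slow levels, so $\omega_n\ge4^ne^{-C\eta N}$ for all $n\ge0$. Using (\ref{sum}) once more,
\[
\langle f^2\rangle\le\Lambda_0^2+\sum_{n\ge0}\Lambda_{n+1}^2\rho_n\le e^{C\eta N}.\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:L2} and the Cauchy--Schwarz inequality give $\nu(\cA)\le e^{C\eta N}\pi^s(\cA)^{1/2}$. It remains to remove the tilt. Write $\pi=\pi_{\beta'}$ and $\xi=\big||m|-m_*\big|$. From $\frac12e^{|x|}\le\cosh x\le e^{|x|}$ and Jensen's inequality,
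\[
\pi\big((\pi^s/\pi)^2\big)=\frac{\pi(\cosh^2(sNm))}{\pi(\cosh(sNm))^2}\le4\,\pi\big(e^{2sN\xi}\big)^2\le e^{C\eta N}.
\]
The last step uses Proposition \ref{prop:free}(a) and (b) for the untilted measure, and (\ref{young}) with $\theta$ small. Hence $\pi^s(\cA)\le e^{C\eta N}\pi(\cA)^{1/2}$, which proves (\ref{dom}).

The set $\{\nu/\pi>e^x\}$ has $\pi$-measure at most $e^{-x}$. By (\ref{dom}), its $\nu$-measure is at most $\min\{1,e^{C\eta N-x/4}\}$. Integrating over $x>0$ gives the entropy bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Proposition \ref{prop:free}(a) and (b), with $s=0$, give
\begin{equation}\label{ld}
\pi_\beta\big(|m^2-q(b)|\ge x\big)\le CN\exp\big(-N(cx^2-C\eta)\big),
\end{equation}
and the same bound holds at $\beta'$. Take $x$ to be a large multiple of $\sqrt\eta=d^{-5/4}$ and use (\ref{dom}). This proves (i).

If $T=T_*-x$, then $b=1+(x-v)/d+O(d^{-2})$. By (\ref{bc}),
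\[
b-b_c=\frac{x-1}d+O(d^{-2}),\qquad b'-b_c=\frac xd+O(d^{-2}),
\]
and (ii) follows from (\ref{qnear}).

If $T\le T_*-1/2$, both $b'-b_c$ and $b'-b$ are at least $c/d$, so $q(b')-q(b)\ge c/d$. The event $\cA$ that $m^2=q(b')+O(d^{-5/4})$, as in (i), has $\nu(\cA)\ge1/2$. By (\ref{ld}), $\pi_\beta(\cA)\le e^{-cNd^{-2}}$. Now (iii) follows from $D(\nu\|\pi_\beta)\ge\nu(\cA)\log(1/\pi_\beta(\cA))-\log2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $T_*=T_0+1+O(1/T_0)$, the claim on $\nu$ follows from Theorem \ref{thm:shift}(ii).

For the equilibrium we use Fisher's bound \cite{Fisher}: $\pi_\beta(\sigma_i\sigma_j)$ is at most the sum of $(\tanh\beta)^\ell$ over the self-avoiding paths from $i$ to $j$, where $\ell$ is the length of the path. In all three cases the expected number of such paths of length $\ell$ in the graph is at most $2nT_0^\ell$. For $T\ge T_0$ we have $T_0\tanh\beta\le1-cT_0^{-2}$. So the expectation of $N^2\pi_\beta(m^2)$ is at most $CnT_0^2$, and Markov's inequality concludes the proof.
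\end{proof}

\section{Conclusions}\label{sec:concl}

At large connectivity the steady state of the diffusive strategic dynamics is described by a pair Hamiltonian with coupling $\beta(1+1/d)$. The shift observed in \cite{ABC,source} is real. To leading order it equals one unit of the coupling, and it moves the onset of order to the heterogeneous mean-field value $T_*$. Although each move depends on second neighbors, no many-body interaction is needed to explain it. The rescaling of $\beta$ is accurate to first order in $1/d$ and is not claimed to be exact, so it does not conflict with the deviations from a pure rescaling reported at small degree in \cite{BBCV,source}.

Three questions remain open. First, above $T_*$ we prove that $m^2=O(d^{-5/4})$, which is negligible on the scale $1/d$ of the transition, but not that $m\to0$ as $N\to\infty$ at fixed $d$. Second, for Erd\H{o}s--R\'enyi graphs of fixed mean degree we remove the vertices of atypical degree, because the walker's spectral gap and the bounds on $g_i$ fail there. Third, $d_0$ is not explicit, so the results make no quantitative claim about the simulations of \cite{source} at connectivity $10$.

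\section{Appendix: proofs of the auxiliary results}

\subsection*{Proof of Proposition \ref{prop:graphs}}

In case (a), Friedman's theorem \cite{Friedman} bounds all nontrivial eigenvalues in modulus by $2\sqrt{d-1}+o(1)$ with high probability. The other conditions are immediate.

For (b) and (c), let $A'$ be the adjacency matrix of $G(n,\alpha/n)$ after erasing the edges at vertices of degree above $2\alpha$. With high probability (\cite{FO}; \cite[Theorem 1.1]{LLV}),
\begin{equation}\label{llv}
\|A'-(\alpha/n)\one\one^{\mathsf T}\|_{\rm op}\le C\sqrt\alpha .
\end{equation}
Let $X_0$ be the set of vertices that have degree outside $[3\alpha/4,2\alpha]$ or have a neighbor with such a degree. By Chernoff's bound a given vertex lies in $X_0$ with probability at most $e^{-c\alpha}$. In case (b), $X_0$ is therefore empty with high probability. In case (c), the law of large numbers for local statistics gives $|X_0|\le2e^{-c\alpha}n$ with high probability.

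In case (c) we bound the number of deletions by the usual peeling argument \cite{AK}. Suppose that $X_0$ is nonempty and that at least $|X_0|$ vertices outside $X_0$ are deleted. Let $X$ consist of $X_0$ and the first $|X_0|$ of them. Each of these has more than $\alpha/4$ edges of $A'$ to vertices deleted earlier, which lie in $X$. So $X$ spans at least $\alpha|X|/8$ edges of $A'$. By (\ref{llv}) it spans at most $\alpha|X|^2/n+C\sqrt\alpha|X|$ edges, a contradiction for large $\alpha$. Thus at most $2|X_0|$ vertices are deleted, and at most $C\alpha|X_0|$ degrees change.

Two degrees in $G(n,\alpha/n)$ share only one edge indicator. By Chebyshev's inequality, for each fixed $k$ the empirical mean of $(d_i-\alpha)^k$ is within $\alpha^{k/2}n^{-1/3}$ of its expectation with high probability. By Cauchy--Schwarz and the case $k=16$, the deletions change the moments of order at most $8$ by $O(e^{-c'\alpha})$. This gives the eighth-moment condition, $d=\alpha+O(1/\alpha)$ and $v=1+O(1/\alpha)$. The remaining degrees lie in $[\alpha/2,2\alpha]$. Finally, (\ref{llv}) passes to principal submatrices, and replacing $\alpha/n$ by $d/N$ changes the norm by $O(1)$. \qed

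\subsection*{Proof of Lemma \ref{lem:plefka}}

Let $E$ be the expectation under $\mu_z$, and put $\zeta=d^{-1/2}$, $t=\tanh z$ and $\chi=1-t^2$. Products of vectors are coordinatewise. For a random vector $X$ write $[X]=N^{-1}\sum_iEX_i$ and $\|X\|_p=[|X|^p]^{1/p}$. Let $\mathbf r=J\one$, so that $\mathbf r_i=\beta(d_i-d)+b/N$. Admissibility gives
\[
|J_{ij}|\le C\zeta^2,\qquad \sum_jJ_{ij}^2\le C\zeta^2,\qquad \frac1N\sum_{i,j}J_{ij}^2=\frac{b^2}d+O(N^{-1}),
\]
\[
[\mathbf r]=O(N^{-1}),\qquad [\mathbf r^2]=\frac{b^2v}d+O(N^{-1}),\qquad \|\mathbf r\|_4\le C\zeta .
\]
The norm of $J$ is $O(\zeta)$ on $\ell^2$ and $O(1)$ on $\ell^\infty$. By the Riesz--Thorin theorem it is $O(\zeta^{1/2})$ on $\ell^4$.

Set $H=J\sigma$, $\tau_j=\tanh(z+H_j)$, $Y=J\tau$ and $H_i^j=H_i-J_{ij}\sigma_j$. Given the other spins, $\sigma_j$ has mean $\tau_j$. Hence, for any function $\varphi$,
\[
E\big[(\sigma_j-\tau_j)\varphi(H_i)\big]=\tfrac12E\big[(1-\tau_j^2)\big(\varphi(H_i^j+J_{ij})-\varphi(H_i^j-J_{ij})\big)\big].
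\]
Multiplying by $J_{ij}$ and summing over $j$, we get for $k=0,1,2,3$
\begin{equation}\label{stein}
E\big[(H_i-Y_i)H_i^k\big]=\sum_jJ_{ij}^2\,E\big[(1-\tau_j^2)\psi_k\big],
\end{equation}
where $\psi_0=0$, $\psi_1=1$, $\psi_2=2H_i^j$ and $\psi_3=3(H_i^j)^2+J_{ij}^2$.

\emph{A priori bounds.} Clearly $\|H\|_2\le C\zeta$. Since $Y=t\mathbf r+J(\tau-t\one)$ and $|\tau_j-t|\le|H_j|$,
\[
\|Y-t\mathbf r\|_2\le C\zeta^2,\qquad \|Y\|_4\le C\zeta+C\zeta^{1/2}\|H\|_4 .
\]
The case $k=3$ of (\ref{stein}) gives $\|H\|_4^4\le\|Y\|_4\|H\|_4^3+C\zeta^4$, and so $\|H\|_4\le C\zeta$. The case $k=0$ gives $EH=EY$, and so $\|EH\|_2\le C(|t|\zeta+\zeta^2)$. As $\tau_j-t=\chi H_j+O(H_j^2)$, the same bound holds for $\|E\tau-t\one\|_2$. Applying $J$,
\begin{equation}\label{EH}
\|EH-t\mathbf r\|_2\le C(|t|\zeta^2+\zeta^3).
\end{equation}

\emph{The first three moments.} Let $\Delta=|t|\zeta^3+\zeta^4$. Uniformly in $z$,
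\begin{equation}\label{taylor}
\tau_j=t+\chi H_j-t\chi H_j^2+\tfrac16\tanh'''(z)H_j^3+O(H_j^4).
\end{equation}
By the symmetry of $J$, $[H]=[\mathbf r\sigma]=[\mathbf r\tau]$. Expanding $\tau$ to second order and using (\ref{EH}),
\[
[H]=t[\mathbf r]+\chi[\mathbf rH]-t\chi[\mathbf rH^2]+O(\|\mathbf r\|_4\|H\|_4^3)=t\chi\frac{b^2v}d+O(\Delta).
\]
The case $k=1$ of (\ref{stein}), with $1-\tau_j^2=\chi+O(|H_j|)$, gives
\[
[H^2]=[YH]+\chi\frac{b^2}d+O(\zeta^3)=\frac{b^2}d(vt^2+\chi)+O(\zeta^3).
\]
In the case $k=2$, we have $|[YH^2]|\le\|Y\|_2\|H\|_4^2\le C\Delta$. On the right side of (\ref{stein}), averaged over $i$, replacing $1-\tau_j^2$ by $\chi$ and $H_i^j$ by $H_i$ costs $O(\zeta^4)$. What remains is at most $C\zeta^2\|EH\|_2\le C\Delta$. Thus $[H^3]=O(\Delta)$.

Inserting these three estimates in (\ref{taylor}),
\[
a(z)=[\tau]=t+\frac{b^2}d\,t\chi\,\big(v\chi-vt^2-\chi\big)+O(\Delta)=a_0(z)+O(\Delta). \qed
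\]

\subsection*{Proof of Proposition \ref{prop:free}}

(a) If $m=y\ge0$, the sign $+$ is chosen with probability at least $1/2$. The conditional density of $z$ at $by+s$ is then at least $c$, so $\lambda(by+s)\ge c\,\pi^s(m=y)$. The value $m=-y$ has the same probability.

(b) For $z\ge0$ the first term in (\ref{lambda}) is the larger one. Since $(\log Z)'=Na$,
\begin{equation}\label{Iint}
I(y)-I(y')=b\int_{y'}^yR+O(N^{-1}).
\end{equation}
By (\ref{R0}), (\ref{RR0}) and (\ref{young}),
\begin{equation}\label{Ilow}
I(y)-I(m_*)\ge c(y^2-q)^2-C\eps|y-m_*|-CN^{-1}\ge\tfrac c2(y^2-q)^2-C\eta .
\end{equation}
The density $\lambda$ is a mixture of Gaussians of variance $b/N$, so $\lambda\le C\sqrt N$ and $I(m_*)\ge-C\eta$. This proves (b).

(c) In this part $C_L$ may change from line to line. Some value of $|m|$ has probability at least $1/(N+1)$. At that value $I\le C\eta$ by (a), and (\ref{Ilow}) then gives $I(m_*)\le C\eta$.

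Let $y\in\cN_1\cup\cN_2$, so that $|R_0(y)|\le C_L\eps$ by (\ref{RR0}). Put $y_0=0$ if $y\in\cN_1$ and $y_0=m_*$ if $y\in\cN_2$, and let $x=|y-y_0|$. Between $y_0$ and $y$ we have $|R_0|\le C|R_0(y)|$. For $\cN_1$ this follows from (\ref{R0}), and for $\cN_2$ from the monotonicity of $U$. Hence $|R|\le C_L\eps$ there, and (\ref{Iint}) gives
\[
|I(y)-I(y_0)|\le C_L\eps x+CN^{-1}.
\]
In both cases (\ref{R0}) gives $x(x^2+q)\le C|R_0(y)|\le C_L\eps$. Then (\ref{young}), with $\theta$ small, yields $\eps x\le C_L\eta$. This proves (c).

(d) Let $F$ vanish outside $\cA$, where $\pi^s(\cA)\le e^{-Nr}$, and put $\hat I=-N^{-1}\log\lambda$. The variational formula for entropy and (\ref{subg}) give
\[
\Ent_{\mu_z}(F^2)\ge cN\,\mu_z\big((m-a(z))^2F^2\big)-\mu_z(F^2)\log2 .
\]
Jensen's inequality gives $\Ent_{\mu_z}(F^2)\ge\mu_z(F^2)\log(1/\mu_z(\cA))$. The conditional density of $z$ given $\sigma$ is at most $C\sqrt N$, so $\lambda(z)\mu_z(\cA)\le C\sqrt Ne^{-Nr}$. Combining these facts with (\ref{lsi}),
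\[
\mu_z\Big(\big[(m-a(z))^2+\min\{1,(r-\hat I(z))_+\}\big]F^2\Big)\le C\cD_{\mu_z}(F)+CN^{-1/2}\mu_z(F^2).
\]
Integrate against $\lambda(z)\,dz$. The right side becomes $C\cD_{\pi^s}(F)+CN^{-1/2}\pi^s(F^2)$.

On the left side, condition on $\sigma$. With probability at least $1/4$, the field $z$ is within $\sqrt{b/N}$ of $\pm(b|m|+s)$, the sign being that of $m$ (either sign if $m=0$). The function $a$ is odd and $\hat I$ is even, and both are $C$-Lipschitz on $[-2B-1,2B+1]$. On this event the square bracket therefore equals $W_r(|m|)+O(N^{-1/2})$. As the bracket is always nonnegative, (d) follows. \qed

\subsection*{Proof of Lemma \ref{lem:defect}}

\emph{The spectral gap.} Fix $\sigma$. In the space $L^2$ with weights $g_iS_i\asymp d$, the bilinear form of $Q_\sigma$ is $\sum_{i,j}A_{ij}g_ig_ju_iu'_j$. Replacing $A$ by $(d/N)\one\one^{\mathsf T}$ gives an operator of rank one, and changes $Q_\sigma$ by $O(d^{-1/2})$ in norm. So at most one eigenvalue of $Q_\sigma$ exceeds $Cd^{-1/2}$ in modulus. It is the eigenvalue $1$ of the constants, and the first claim follows.

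\emph{The defect.} Let $P=A/d$, $\mathbf m=P\sigma$ and $\mathbf t=\tanh(b\,\mathbf m)$, with functions and products of vectors taken coordinatewise. Then $g=\frac12(\one-\sigma\mathbf t)$ and $S=\frac d2P(\one-\sigma\mathbf t)$. Flipping $\sigma_i$ has three effects:
\begin{itemize}
\item it multiplies $\pi^s$ by $\exp(-2\beta'\sigma_ih_i+O(s))$;
\item it multiplies $g_i$ by $\exp(2\beta\sigma_ih_i)$;
\item it adds $\beta\sigma_i\sigma_j(1-\mathbf t_j^2)+O(d^{-2})$ to $g_j$, for each neighbor $j$ of $i$.
\end{itemize}
Since $(\beta'-\beta)h_i=b\,\mathbf m_i/d$, we find
\begin{equation}\label{deltaexp}
\delta(\sigma,i)=\frac{2b\sigma_i}d\left(\frac{(P(\sigma(\one-\mathbf t^2)))_i}{(P(\one-\sigma\mathbf t))_i}-\mathbf m_i\right)+O(d^{-2}+s).
\end{equation}
The denominator is bounded below, so $|\delta|\le C/d$. Over the common denominator, the numerator of the bracket is the $i$th coordinate of
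\[
\mathbf n=\mathbf m(\one-P\one)-P(\sigma\mathbf t^2)+\mathbf m\,P(\sigma\mathbf t).
\]

As before, use normalized $\ell^p$ norms, write $[\cdot]$ for the average over sites, and put $\zeta=d^{-1/2}$. Here $t=\tanh(bm)$. Admissibility gives $\|PX-[X]\one\|_2\le K\zeta\|X\|_2$ for every vector $X$. Therefore
\[
\|\mathbf m-m\one\|_2+\|\mathbf t-t\one\|_2\le C\zeta,\qquad \|\mathbf t\|_2\le C(|m|+\zeta),\qquad \|\mathbf m\|_\infty\le K .
\]
By H\"older's inequality and $\|X\|_{8/3}\le\|X\|_2^{3/4}\|X\|_\infty^{1/4}$, the first term of $\mathbf n$ satisfies
\[
\|\mathbf m(\one-P\one)\|_2\le C\zeta|m|+\|\mathbf m-m\one\|_{8/3}\|\one-P\one\|_8\le C(\zeta|m|+d^{-7/8}).
\]
For the other two terms, write $\simeq$ for equality up to $O(\zeta(|m|+\zeta))$ in $\ell^2$. Then
\[
P(\sigma\mathbf t^2)\simeq[\sigma\mathbf t^2]\one\simeq mt^2\one,\qquad \mathbf m\,P(\sigma\mathbf t)\simeq[\sigma\mathbf t]\,\mathbf m\simeq m[\sigma\mathbf t]\one\simeq m^2t\,\one .
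\]
Hence $\|\mathbf n\|_2\le|mt(m-t)|+C(\zeta|m|+d^{-7/8})$.

Recall that $R_0$ is taken at $b'$. By (\ref{a0}), $|m-t|\le|R_0(|m|)|+C|m|/d$. So (\ref{deltaexp}) and (\ref{absorb}) give
\[
\|\delta(\sigma,\cdot)\|_2\le C\big(d^{-1}|R_0(|m|)|+d^{-3/2}|m|+\eps\big)\le C\big(\eps+d^{-1/2}|R_0(|m|)|\big).
\]
Finally $|R_0|\le2|R|+C\eps$ by (\ref{RR0}), which proves (\ref{defect}). \qed

\subsection*{Proof of Lemma \ref{lem:level}}

We use only (\ref{master}), which is homogeneous in $f$, so we may assume $\Lambda_n=1$. Put
\[
\hat f=Qf,\qquad u=\Psi(f),\qquad \hat u=\Psi(\hat f),\qquad \cS=\{\tfrac12\le f\le4\},\qquad \Sigma=\langle\delta^2;\cS\rangle .
\]
By (\ref{master}), $\hat f\circ\Phi=e^{-\delta}f$ and $f\circ\Phi=e^{-\delta}\hat f$. We may assume $|\delta|\le1/4$. Then $\rho\circ\Phi\asymp\rho$, and so $\langle\delta^2;\cS\cup\Phi\cS\rangle\le C\Sigma$. Moreover, if $\hat f$ or $\hat f\circ\Phi$ lies in $[2/3,3]$ at some point, that point belongs to $\cS\cup\Phi\cS$.

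Let $\Theta(x)=\int_0^x\Psi$. We estimate
\[
\mathcal B=\langle\Theta(f)-\Theta(\hat f)\rangle=\langle Q\Theta(f)-\Theta(\hat f)\rangle
\]
from below and from above.

\emph{Lower bound.} Since $\Psi$ is nondecreasing and $1$-Lipschitz,
\[
\Theta(x)\ge\Theta(y)+\Psi(y)(x-y)+\tfrac12(\Psi(x)-\Psi(y))^2 .
\]
Take $x=f(\sigma,j)$ and $y=\hat f(\sigma,i)$, and average over $j$ with $Q_\sigma(i,j)$. The linear term drops out. By the spectral gap,
\[
2\mathcal B\ge\|u\|^2-\|Qu\|^2+\|Qu-\hat u\|^2\ge\tfrac34\|u-\bar u\|^2+\|Qu-\hat u\|^2 .
\]
Hence $\|u-\bar u\|^2+\|\hat u-\bar u\|^2\le C\mathcal B$. Also
\[
|\hat u\circ\Phi-u|=|\Psi(e^{-\delta}f)-\Psi(f)|\le C|\delta|\,1_{\cS}.
\]
Let $\Delta=|\hat u\circ\Phi-\hat u|$. The triangle inequality now gives
\begin{equation}\label{Blow}
\cE_n+\|\Delta\|^2\le C(\mathcal B+\Sigma).
\end{equation}

\emph{Upper bound.} Changing variables by $\Phi$ gives $\langle\Theta(f)\rangle=\langle e^\delta\Theta(e^{-\delta}\hat f)\rangle$. Let $\Gamma(x)=x\Psi(x)-\Theta(x)$. The map $\ell\mapsto\ell\,\Theta(\hat f/\ell)$ has first derivative $-\Gamma(\hat f/\ell)$ and, almost everywhere, second derivative $\hat f^2\ell^{-3}1_{[1,2]}(\hat f/\ell)$. Taylor's formula between $\ell=1$ and $\ell=e^\delta$ yields
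\[
\mathcal B\le\big\langle(1-e^\delta)\Gamma(\hat f)\big\rangle+C\Sigma=\tfrac12\big\langle(1-e^\delta)\big(\Gamma(\hat f)-\Gamma(\hat f\circ\Phi)\big)\big\rangle+C\Sigma .
\]
The equality holds because $(1-e^\delta)\rho=\rho-\rho\circ\Phi$ is odd under $\Phi$.

Since $\Gamma'(x)=x1_{[1,2]}(x)$, we have $|\Gamma(\hat f)-\Gamma(\hat f\circ\Phi)|\le2\Delta$. Outside $\cS\cup\Phi\cS$, neither $\hat f$ nor $\hat f\circ\Phi$ lies in $[1,2]$. There $\Delta\in\{0,1\}$, so $\Delta=\Delta^2$. Using Cauchy--Schwarz on $\cS\cup\Phi\cS$ and $|\delta|\le C/d$ on its complement,
\[
\mathcal B\le C\sqrt\Sigma\,\|\Delta\|+\frac Cd\|\Delta\|^2+C\Sigma .
\]
Inserting (\ref{Blow}) gives $\mathcal B\le C\Sigma$ for large $d$. A second use of (\ref{Blow}) gives $\cE_n\le C\Sigma$. \qed

\end{document}
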